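\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\title{Maximal subbundles and moduli of rank-two bundles on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the results of Aprodu, Costa and Mir\'o-Roig on the
birational type of moduli spaces of stable rank-two bundles on blowups of ruled
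surfaces. Their numerical invariants and their stratification are replaced by
the choice of one line subbundle of the generic bundle. On a rational surface,
the argument shows that every irreducible component is rational, and not only
stably rational, for any polarization and any Chern classes.
\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of stable bundles tend to inherit the birational properties of
the underlying surface. For rational and ruled surfaces this has been confirmed
in many situations:

\begin{itemize}
\item On the projective plane, the rank-two moduli spaces are rational by work
of Barth, Hulek, Ellingsrud--Str\o mme, Maruyama and Maeda, see \cite{Maeda}.
In any rank, Schofield reduces the problem to tuples of matrices up to
conjugation \cite{Schofield}.

\item On geometrically ruled surfaces, Qin describes the rank-two moduli spaces
by means of extensions \cite{Qin}. Halic studies rationality on Hirzebruch
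surfaces for $c_1=0$ and polarizations close to the fibre class \cite{Halic}.

\item On any rational surface, Costa and Mir\'o-Roig prove rationality in rank
two for $c_2\gg0$ \cite{CM}.
\end{itemize}

If $c_2$ is arbitrary, a moduli space on a rational surface can have several
components of different dimensions \cite{CH}. The main theorem of Aprodu, Costa
and Mir\'o-Roig \cite{ACM} states that each of them is rational or stably
rational, and they expect rationality in all cases. Our goal is a simple proof
of the following statement.

\begin{thm}\label{thm:main}
Let $X$ be obtained from a geometrically ruled surface over a smooth projective
curve $C$ by finitely many blowups (possibly none, possibly infinitely near),
and let $F$ be the class of a fibre. Let $H$ be an ample divisor and $\cM$ an
irreducible component of a nonempty moduli space $\cM_H(c_1,c_2)$ of $H$-stable
rank-two bundles on $X$.
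\begin{itemize}
\item[(a)] For some $\ell\ge0$, the variety $\cM$ is dominated by a projective
bundle over $C^{[\ell]}\times\Pic^0(C)\times\Pic^0(C)$.
\item[(b)] If $c_1\cdot F$ is odd, then $\cM$ is birational to such a projective
bundle.
\item[(c)] If $C=\PP^1$, then $\cM$ is rational.
\end{itemize}
\end{thm}

Parts (a) and (b) are Theorems 4.1 and 4.4 of \cite{ACM}. (The integer $\ell$ is
called positive there. In (a) this is arranged by multiplying by $C$; in (b) the
value $0$ must be allowed, as \cite[Corollary 5.6]{ACM} shows.) Part (c)
strengthens \cite[Theorem 4.5]{ACM}, which asserts stable rationality for
$c_1\cdot F$ even. We have not found (c) in the literature in this generality.

Like \cite{Qin} and \cite{ACM}, we dominate $\cM$ by a space of extensions. In
\cite{ACM} that space is found by attaching to every bundle two invariants of
Br\^\i nz\u anescu--Stoia type \cite{Brinzanescu} and a divisor supported on the
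reducible fibres. One then checks the Cayley--Bacharach property, covers $\cM$ by
countably many constructible sets and selects a dense one. We need none of these
steps. In section \ref{sec:maximal} we take the bundle at the generic point of
$\cM$ and maximize the $H$-degree of a line subbundle $L$ subject to
$2L\cdot F\ge c_1\cdot F$. Parts (a) and (b) follow in section
\ref{sec:structure}.

The same choice gives (c), in section \ref{sec:rational}. For a general $V$ in
$\cM$, either the map $L\to V$ is unique up to a scalar and there is nothing more
to do, or maximality forces $V\otimes L^{-1}$ to be an elementary transformation
of the trivial bundle along smooth fibres. In the second case the blowups play no
role, and what remains is linear algebra with $2\times2$ matrices. This last
computation has no counterpart in \cite{ACM}, where stable rationality is deduced
by regarding the extension space as a projective bundle over $\cM$. However, that
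fibration can be a conic bundle without rational sections
(Remark \ref{rmk:conic}), so a further argument is needed at this point even for
stable rationality.

The individual tools are not new. Subbundles of maximal $H$-degree, and the
passage from a unique section to rationality, are used in rank three by Li and
Qin \cite{LQ}. The vanishing of $\Ext^2$ by restriction to a fibre is in Walter
\cite{Walter}. Elementary transformations along fibres go back at least to
Brosius \cite{Brosius}, and the reduction to matrices up to conjugation is in the
spirit of \cite{Schofield}. No result of these papers, or of \cite{ACM}, is used
in the proof.

\medskip

\noindent{\bf Notation:} The ground field $K$ is algebraically closed of
characteristic zero. Varieties are irreducible, and components carry their
reduced structure. We write $X^{[\ell]}$ and $C^{[\ell]}$ for the Hilbert schemes
of $\ell$ points. The class $c_1$ is numerical, so determinants are not fixed. A
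line subbundle means an invertible subsheaf.

\section{Background}\label{sec:background}

A rank-two bundle $V$ on $X$ is \emph{$H$-stable} if $2L\cdot H<c_1(V)\cdot H$
for all line subbundles $L\subset V$. Being locally free and stable is an open
condition in flat families. The points of $\cM_H(c_1,c_2)$ over an algebraically
closed field $\Omega\supset K$ are the isomorphism classes of stable bundles on
$X_\Omega$ with the given Chern classes, see \cite{HL}. We also use that
$X^{[\ell]}$ is smooth and irreducible \cite{Fogarty}, and the existence of
universal extensions:

\begin{thm}[{\cite[\S4]{Lange}}]\label{thm:Lange}
Let $B$ be a variety and let $\mathcal A,\mathcal A'$ be coherent sheaves on
$X\times B$, flat over $B$, with
$\Hom(\mathcal A'_b,\mathcal A_b)=\Ext^2(\mathcal A'_b,\mathcal A_b)=0$ for all
$b\in B$. Then the spaces $\Ext^1(\mathcal A'_b,\mathcal A_b)$ are the fibres of
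a vector bundle on $B$. Its projective bundle of lines parametrizes a flat family
of sheaves on $X$, whose member at a geometric point $[\xi]$ is the middle term
of the extension $\xi$.
\end{thm}

In characteristic zero, an injective dominant morphism of varieties is
birational. We need the following variant.

\begin{lem}\label{lem:fibres}
If two dominant morphisms of varieties $Y\to Y_1$ and $Y\to Y_2$ have the same
fibres, then $Y_1$ and $Y_2$ are birational.
\end{lem}

\begin{proof}
The image of $Y$ in $Y_1\times Y_2$ contains a dense open subset of its closure.
This subset maps injectively and dominantly to both factors.
\end{proof}

Finally, we recall some standard properties of the ruling $\phi:X\to C$. It is a
trivial $\PP^1$-bundle over a dense open subset of $C$, and all components of its
fibres are smooth rational curves. The class $F$ is nef and $K_X\cdot F=-2$. The
line bundles in a numerical class $\lambda$ form a variety
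$\Pic^\lambda(X)\cong\Pic^0(C)$, which carries a Poincar\'e bundle. If $C=\PP^1$,
then $H^1(\cO_X)=0$, and a divisor of degree zero on all components of all fibres
is linearly equivalent to a multiple of $F$.

\section{A maximal subbundle of the generic bundle}\label{sec:maximal}

In this section we construct the extension space that dominates $\cM$.

\begin{prop}\label{prop:extension}
There are numerical classes $\lambda,\lambda'$ and an integer $\ell\ge0$ with
\begin{equation}\label{eqn:signs}
\lambda+\lambda'=c_1,\qquad(\lambda-\lambda')\cdot F\ge0,\qquad
(\lambda-\lambda')\cdot H<0,
\end{equation}
such that the following hold.
\begin{itemize}
\item[(i)] The nontrivial extensions
\begin{equation}\label{eqn:extension}
0\to L\to V\to\cI_Z\otimes L'\to0,
\end{equation}
with $(Z,L,L')\in B:=X^{[\ell]}\times\Pic^{\lambda}(X)\times\Pic^{\lambda'}(X)$,
form up to scalars a projective bundle $\cE$ over $B$.
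\item[(ii)] Taking the middle term defines a dominant rational map
$\psi:\cE\dashrightarrow\cM$.
\item[(iii)] Given a curve $\Gamma\subset X$, we have $\Hom(L(\Gamma),V)=0$ at a
general point of $\cE$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega$ be an algebraic closure of the function field of $\cM$, and let $V$
be the stable bundle on $X_\Omega$ given by the generic point of $\cM$. On the
generic fibre of the ruling, $V$ is a sum of two line bundles. A summand of
largest degree extends to a line subbundle $L\subset V$ with
$2L\cdot F\ge c_1\cdot F$. Among all line subbundles satisfying this inequality,
choose $L$ with $L\cdot H$ maximal; the degrees are bounded above by stability.

For a curve $\Gamma\subset X_\Omega$ we have $\Gamma\cdot F\ge0$ and
$\Gamma\cdot H>0$, so maximality gives
\begin{equation}\label{eqn:maximal}
\Hom(L(\Gamma),V)=0.
\end{equation}
In particular, the zero scheme $Z$ of $L\to V$ is finite, and the Koszul complex
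presents $V$ as an extension (\ref{eqn:extension}) over $\Omega$. It is
nontrivial because $V$ is stable. Let $\ell$ be the length of $Z$ and
$\lambda,\lambda'$ the classes of $L,L'$. They satisfy (\ref{eqn:signs}).

For \emph{every} point $(Z,L,L')$ of $B$ we have
\[
\Hom(\cI_Z\otimes L',L)=H^0(L\otimes L'^{-1})=0,
\]
\[
\Ext^2(\cI_Z\otimes L',L)^*\subset H^0(L'\otimes L^{-1}\otimes K_X)=0,
\]
since the first line bundle has negative degree on $H$ and the second has
negative degree on $F$. Theorem \ref{thm:Lange} gives (i), and $\cE$ is
irreducible because $B$ is.

Let $\cE^\circ\subset\cE$ be the open set where the middle term is a stable
bundle. The extension constructed above is an $\Omega$-point of $\cE^\circ$, and
the morphism $\cE^\circ\to\cM_H(c_1,c_2)$ sends it to the generic point of $\cM$.
The closure of the image is irreducible and contains the component $\cM$, so it
equals $\cM$. This proves (ii). The condition in (iii) is open, and by
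(\ref{eqn:maximal}) it holds at the same $\Omega$-point.
\end{proof}

\begin{rmk}\label{rmk:unique}
A point of $\cE$ is determined by $V$ together with the subsheaf $L\subset V$.
Indeed, the quotient determines $Z$ and $L'$, and the only automorphisms of $L$
and of $\cI_Z\otimes L'$ are scalars.
\end{rmk}

\section{The birational type of the components}\label{sec:structure}

The first two parts of the theorem now follow as in \cite[\S4]{ACM}.

\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]
The surface $X$ is birational to $C\times\Aff^1$. A general set of $\ell$ points
of $C\times\Aff^1$ is a reduced divisor $T\in C^{[\ell]}$ together with a
function on $T$. Hence $X^{[\ell]}$ is birational to the vector bundle on
$C^{[\ell]}$ with fibres $H^0(\cO_T)$, and $\cE$ is birational to
\[
C^{[\ell]}\times\Pic^0(C)\times\Pic^0(C)\times\PP^N
\]
for some $N$. This proves (a).

If $c_1\cdot F$ is odd, then $\lambda\cdot F>\lambda'\cdot F$. A line subbundle
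of $V$ of class $\lambda$ therefore maps to zero in the quotient of any
presentation (\ref{eqn:extension}). So the subsheaves $L$ in two presentations of
$V$ contain each other. By Remark \ref{rmk:unique}, $\psi$ is injective on
$\cE^\circ$, hence birational.
\end{proof}

\section{Rationality of the components}\label{sec:rational}

In this section $C=\PP^1$, and we prove Theorem \ref{thm:main} (c). By the
previous section, $\cE$ is rational. After twisting by a line bundle we may
assume $L=\cO_X$, so that the extensions are
\[
0\to\cO_X\to V\to\cI_Z(\Delta)\to0,\qquad\Delta\cdot F\le0<\Delta\cdot H,
\]
for a fixed divisor $\Delta$. We distinguish two cases according to the value of
$h^0(V)$ at a general point of $\cE$.

\subsection{The case $h^0(V)=1$}

The subsheaf $\cO_X\subset V$ is unique. By Remark \ref{rmk:unique}, $\psi$ is
birational, so $\cM$ is rational.

\subsection{The case $h^0(V)\ge2$}

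Here maximality determines $\Delta$.

\begin{lem}\label{lem:Delta}
We have $\Delta\sim\ell F$ and $\ell\ge1$. A general $V$ lies in an exact
sequence
\begin{equation}\label{eqn:elementary}
0\to\cO_X^{2}\to V\to\cO_D(-1)\to0,
\end{equation}
where $D$ is the union of the $\ell$ fibres through $Z$ and $\cO_D(-1)$ has
degree $-1$ on each of them.
\end{lem}

\begin{proof}
Let $\Gamma$ run through the finitely many components of reducible fibres and
one smooth fibre. A general $Z$ misses these curves, so $V|_\Gamma$ is an
extension of $\cO_\Gamma(\Delta)$ by $\cO_\Gamma$. By Proposition
\ref{prop:extension} (iii), $H^0(V)$ injects into $H^0(V|_\Gamma)$. Hence
\[
2\le h^0(V)\le1+h^0(\cO_\Gamma(\Delta)),
\]
which gives $\Delta\cdot\Gamma\ge0$. Since $\Delta\cdot F\le0$, all these degrees
are zero. Thus $h^0(V)=2$ and $\Delta\sim nF$, with $n\ge1$ because
$\Delta\cdot H>0$.

As $H^1(\cO_X)=0$, we get $h^0(\cI_Z(nF))=1$. The points of $Z$ lie on $\ell$
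distinct smooth fibres, so $n=\ell$ and the unique section has divisor $D$. The
map $H^0(V)\otimes\cO_X\to V$ is therefore injective, with cokernel
$(\cI_Z/\cI_D)(\ell F)\cong\cO_D(-1)$.
\end{proof}

We now parametrize the sequences (\ref{eqn:elementary}). Fix a dense open set
$U\subset\Aff^1$ and an isomorphism $\phi^{-1}(U)\cong U\times\PP^1$ over $U$,
with coordinates $t$ and $(x:y)$. Let $Y$ be the set of pairs $(f,g)$, where
$f\in K[t]$ is monic of degree $\ell$ with distinct roots in $U$, and
\[
g\in\GL_2(R),\qquad R=K[t]/(f).
\]
We always represent elements of $R$ by polynomials of degree $<\ell$, so $Y$ is
open in $\Aff^{5\ell}$. Call two pairs \emph{equivalent} if they are of the form
\[
(f,g)\quad\text{and}\quad(f,ug\gamma),\qquad u\in R^*,\ \gamma\in\GL_2(K).
\]

\begin{lem}\label{lem:Y}
There is a dominant morphism from a dense open subset of $Y$ to $\cM$ whose
nonempty fibres are equivalence classes.
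\end{lem}

\begin{proof}
Put $D=\{f=0\}=\PP^1_R\subset X$. The surjections $\cO_X^2\to\cO_D(1)$ are
exactly the rows $(x,y)g$ with $g\in\GL_2(R)$. Their kernels form a family of
vector bundles over $Y$; let $V_{f,g}$ be the dual bundles. The normal bundle of
$D$ is trivial, so dualizing exchanges the sequences
\[
0\to V^*\to\cO_X^2\to\cO_D(1)\to0
\]
with the sequences (\ref{eqn:elementary}). By Lemma \ref{lem:Delta}, a general
member of $\cM$ is some $V_{f,g}$. Since $Y$ is irreducible and $\cM$ is a
component, the open set of $Y$ where $V_{f,g}$ is stable maps dominantly to
$\cM$.

In (\ref{eqn:elementary}) the subsheaf $\cO_X^2$ is $H^0(V)\otimes\cO_X$, so it
is preserved by isomorphisms. Hence $V_{f,g}\cong V_{f',g'}$ if and only if
$f=f'$ and the two surjections differ by an automorphism $\gamma$ of $\cO_X^2$
and an automorphism $u$ of $\cO_D(1)$.
\end{proof}

By Lemmas \ref{lem:fibres} and \ref{lem:Y}, the following statement completes the
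proof of Theorem \ref{thm:main}.

\begin{lem}\label{lem:normal}
There is a dominant morphism from a dense open subset of $Y$ to $\Aff^{4\ell-3}$
under which two points have the same image if and only if they are equivalent.
\end{lem}

\begin{proof}
Equivalence classes have dimension at most $\ell+3$, so dominance will be
automatic. Let $a,b$ be the rows of $g$ and put $k=\lfloor\ell/2\rfloor$. We test
open conditions at $g_0=\left(\begin{smallmatrix}1&t^k\\0&1\end{smallmatrix}\right)$.

\medskip
\emph{Suppose $\ell=2k+1$.} The condition that both entries of $ua$ have degree
$\le k$ consists of $2k$ linear equations on $u\in R\cong K^{2k+1}$. At $g_0$ the
solutions are the constants. So for general $(f,g)$ the solutions form a line,
spanned by a unit $u$ for which the constant term $(ug)(0)$ is invertible. Then
$g'=ug\cdot(ug)(0)^{-1}$ is the only matrix equivalent to $g$ whose first row has
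degree $\le k$ and whose constant term is the identity. The free coefficients of
$f$ and $g'$ give the required map: there are $\ell+2k+2(\ell-1)=4\ell-3$ of
them.

\medskip
\emph{Suppose $\ell=2k$.} The map $s\mapsto as$, from columns $s\in K[t]^2$ of
degree $<k$ to $R$, is bijective at $g_0$, hence for general $(f,g)$. So there
are unique matrices $P,Q\in\Mat_2(K[t])$ of degree $<k$ with
\[
t^ka=aP,\qquad b=aQ\qquad\text{in }R^2.
\]
Replacing $g$ by $ug\gamma$ replaces $P,Q$ by $\gamma^{-1}P\gamma$,
$\gamma^{-1}Q\gamma$. Conversely, $a$ induces an isomorphism of $K[t]$-modules
\[
K[t]^2/(t^kI-P)K[t]^2\longrightarrow R,
\]
because the source is spanned by the columns of degree $<k$. Thus $P$ determines
$f$, and determines $a$ up to $R^*$; then $Q$ gives $b$. The coefficients
$A_1,\dots,A_\ell$ of $P$ and $Q$ therefore define a rational map
$Y\dashrightarrow\Mat_2(K)^\ell$ whose fibres are the $R^*$-orbits. It is
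dominant, as $5\ell-\ell=4\ell$, and it turns equivalence into simultaneous
conjugation.

We finish with the classical coordinates for $2\times2$ matrices up to
conjugation, cf.\ \cite{Procesi}. For either ordering of the eigenvalues of
$A_1$, a general pair $(A_1,A_2)$ is conjugate to
\[
\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix},\quad
\begin{pmatrix}p&1\\q&r\end{pmatrix},\qquad\alpha\ne\beta,\ q\ne0.
\]
So its conjugacy class is determined by the five invariants $\tr A_1$,
$\det A_1$, $\tr A_2=p+r$, $\tr A_1A_2=\alpha p+\beta r$ and $\det A_2=pr-q$.
Moreover, $I,A_1,A_2,A_1A_2$ is a basis of $\Mat_2(K)$. The five invariants and
the $4(\ell-2)$ coordinates of $A_3,\dots,A_\ell$ in this basis give the required
map.
\end{proof}

The two remaining remarks are not used in the proof.

\begin{rmk}\label{rmk:conic}
If $h^0(V)=2$, the general fibre of $\psi$ is birational to the line
$\PP H^0(V)$. For $\ell$ even, a rational section of $\psi$ would give a
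$\mathrm{PGL}_2$-equivariant rational map
$\Mat_2(K)^\ell\dashrightarrow\PP^1$. Such a map would split the quaternion
algebra generated by $\ell$ generic matrices, which is a division algebra by
Amitsur's theorem, see \cite{Formanek}. So $\psi$ is not birationally a
Zariski locally trivial projective bundle, although this is what the last step
of the proof of \cite[Theorem 4.5]{ACM} requires.

This case does occur. Take $X=\PP^1\times\PP^1$ with rulings $F$ and $C_0$, and
let $H=C_0+2F$ and $\ell=2$. By (\ref{eqn:elementary}), $V=V_{f,g}$ satisfies
$V\subset\cO_X(2F)^2$ and $H^0(V(-F))=0$. A line subbundle $\cO_X(nF-mC_0)$ thus
has $m\ge0$ and $n\le2$, and has $n\le0$ if $m=0$. Its degree is
$n-2m\le0<c_1\cdot H/2$, so $V$ is stable. These bundles are dense in a component
of the five-dimensional space $\cM_H(2F,2)$. Pulling back, as in the next remark,
gives examples on non-minimal surfaces.
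\end{rmk}

\begin{rmk}
Theorem \ref{thm:main} (c) applies to every smooth projective rational surface
except $\PP^2$, and the known result for $\PP^2$ follows from it. Indeed, if
$\sigma$ is the blowup of a point with exceptional curve $E$, then for $n\gg0$
pullback is an open immersion of $\cM_H(c_1,c_2)$ into
$\cM_{n\sigma^*H-E}(\sigma^*c_1,c_2)$ \cite[Theorem 1]{Nakashima}.
\end{rmk}

\end{document}
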